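\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Super-positivity without counting zeros]
{Super-positivity in the level aspect\\ without counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldfeld and Huang proved that at least 12\% of the L-functions of weight $2$
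newforms of large prime level are super-positive. We give a short proof which
uses no information about zeros and no machine computation. Applying one
mollifier to two neighbouring central derivatives shows that they usually have
the same sign, and this carries positivity down from the very high
derivatives, where it is elementary.
\end{abstract}

\maketitle

\section{Introduction}

Super-positivity, a notion due to Yun and Zhang \cite{YZ}, concerns the signs
of the derivatives of a completed self dual L-function. Let $q$ be a prime, let
$H_2(q)$ be the set of normalized newforms of weight $2$ on $\Gamma_0(q)$, and
for $f\in H_2(q)$ put
$\Lambda(s,f)=(\sqrt q/2\pi)^s\,\Gamma(s+\frac12)L(s,f)$. As in
\cite{GH16,GH18}, we call $L(s,f)$ \emph{super-positive} if, for every $k\ge0$,
\begin{enumerate}
\item $\Lambda^{(k)}(1/2,f)\ge0$;
\item $\Lambda^{(k)}(s,f)>0$ for all real $s>1/2$;
\item $\Lambda^{(k)}(1/2,f)>0$ implies $\Lambda^{(k+2)}(1/2,f)>0$.
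\end{enumerate}
The purpose of this paper is to give a simpler proof of the main theorem of
Goldfeld--Huang \cite{GH18}.

\begin{theorem}\label{thm:main}
For every sufficiently large prime $q$, at least $12\%$ of the forms
$f\in H_2(q)$ have a super-positive L-function. In particular, infinitely many
such forms exist.
\end{theorem}

It is known, by deep theorems, that $\Lambda(1/2,f)$ and $\Lambda'(1/2,f)$ are
never negative. We do not use this for theorem \ref{thm:main}. If we do use it,
the same estimates give the next result, which contains the $49\%$ theorem on
real zeros in \cite{GH18}.

\begin{theorem}\label{thm:half}
For every sufficiently large prime $q$, more than half of the forms
$f\in H_2(q)$ have a super-positive L-function. For these forms $\Lambda(s,f)$
does not vanish at any real $s\neq1/2$.
\end{theorem}

The proof in \cite{GH18} starts from the criterion of Stark--Zagier \cite{SZ},
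which asks for a triangle free of zeros. The triangle is covered by boxes, and
the zeros in them are counted with Selberg's lemma and a zero density theorem.
This requires mollified moments near the central point and away from the
critical line, a second evaluation of the moments to remove the harmonic
weights, and numerical integration by computer. A different sufficient
condition, positivity of the theta kernel, is discussed in \cite[\S1]{GH16} and
\cite{SV}; it has served to verify individual examples.

We work with the signs of the central derivatives themselves. For odd $f$ it is
enough to show that $\Lambda^{(k)}(1/2,f)>0$ for all odd $k$. This is
elementary when $k\ge5\log q$, so it can fail only if
\[
  \Lambda^{(j-1)}(1/2,f)\,\Lambda^{(j+1)}(1/2,f)\le0
\]
for some even $j$. Multiply both derivatives by \emph{the same} real mollifier.
One of the two products is then $\le0$, whatever the sign of the mollifier. Both
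products have positive mean and small variance, so Chebyshev's inequality shows
that this is rare. We compute the variance for fixed $j$ in \S\ref{sec:twist}
and \S\ref{sec:fixed}, and bound it uniformly in $j$ in \S\ref{sec:high}. The
odd forms have harmonic measure $1/2$ in the limit, and we lose at most
\[
  \frac34\Big(\frac1{3^2}+\frac1{5^2}+\frac1{7^2}+\cdots\Big)<0.18.
\]
One application of Cauchy's inequality (\S\ref{sec:weights}) turns the remaining
$0.32$ into a natural proportion of $0.12$. Apart from textbook facts, the only
result quoted in the proof of theorem \ref{thm:main} is the mean value of
$L(1,\sym^2f)^{\pm1}$, which enters in this last step.

\begin{remark}
The closest work in method is that of Kowalski--Michel--VanderKam \cite{KMV},
who mollified one fixed derivative in order to prove non-vanishing. Theorems
\ref{thm:twist} and \ref{thm:fixed} are versions of their moment formulas, which
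we prove here in full. We reach them through averages of ratios, as
Conrey--Snaith \cite{CS} do, and we use a smooth cutoff as in Green--Tao
\cite[Appendix D]{GT}, so that no zero-free region for $\zeta(s)$ is needed.
Lemma \ref{lem:sieve} is a bilinear form of the large sieve of
Duke--Friedlander--Iwaniec \cite{DFI}, and the Sato--Tate model is the one used
by Cogdell--Michel \cite{CM}. What we add is the comparison of signs through a
common mollifier, and the uniform bound of theorem \ref{thm:high}.
\end{remark}


\section{Preliminaries}

Limits are taken as $q\to\infty$ through primes, and $q$ is always assumed
large. We write $\int_{(c)}$ for an integral along the line with real part $c$,
and $\tau$ for the divisor function. The standard facts recalled in this section
are in \cite[Chapter 14]{IK}.

\subsection{The functional equation}
Write $f(z)=\sum_n\sqrt n\,\lambda_f(n)e(nz)$, so that
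$L(s,f)=\sum_n\lambda_f(n)n^{-s}$. The $\lambda_f(n)$ are real, and
\[
  |\lambda_f(n)|\le\tau(n),\qquad
  \lambda_f(m)\lambda_f(n)=\sum_{d\mid(m,n),\ q\nmid d}\lambda_f(mn/d^2).
\]
Put $Q=\sqrt q/2\pi$, $T=\log Q$, $g(s)=Q^s\Gamma(1+s)$, and
\[
  \xi_f(s)=g(s)L(\tfrac12+s,f)=Q^{-1/2}\Lambda(\tfrac12+s,f),
  \qquad D_k(f)=T^{-k}\xi_f^{(k)}(0).
\]
The function $\xi_f$ is entire and decays exponentially in vertical strips. It
satisfies $\xi_f(-s)=\ve_f\xi_f(s)$, where $\ve_f=\sqrt q\,\lambda_f(q)=\pm1$.
Thus $D_k(f)$ is real, and it vanishes unless $f$ lies in
\[
  \cF_k=\{f\in H_2(q):\ \ve_f=(-1)^k\}.
\]

\subsection{The Petersson trace formula}
Let $\omega_f=1/(4\pi\langle f,f\rangle)$ be the harmonic weight, and write
$\omega(\cG)=\sum_{f\in\cG}\omega_f$ for $\cG\subset H_2(q)$. Petersson's
formula states that
\begin{equation}\label{eq:Pet}
  \sum_f\omega_f\lambda_f(m)\lambda_f(n)=\delta_{m,n}
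  -2\pi\sum_{q\mid c}\frac{S(m,n;c)}{c}J_1\Big(\frac{4\pi\sqrt{mn}}c\Big).
\end{equation}
We have $J_1(x)\ll x$ and Weil's bound
$|S(m,n;c)|\le\tau(c)(m,n,c)^{1/2}c^{1/2}$. Taking $m=1$ and $n=1,q$, we find
\begin{equation}\label{eq:half}
  \omega(\cF_k)=\tfrac12+\cO(q^{-1/2}).
\end{equation}

\begin{lemma}\label{lem:sieve}
Fix $0<\eta<1/4$. If $(x_m)$ is supported on $m\le q^{1-4\eta}$ and $(y_n)$ on
$n\le q^{1+\eta}$, then
\[
  \sum_f\omega_f\sum_{m,n}x_my_n\lambda_f(m)\lambda_f(n)
  =\sum_nx_ny_n+\cO\big(\|x\|_2\|y\|_2\,q^{-\eta}\log q\big).
\]
\end{lemma}

\begin{proof}
Assume $\|x\|_2=\|y\|_2=1$ and apply \eqref{eq:Pet}. By Weil's bound, the moduli
$c>q^{10}$ contribute $\cO(q^{-1})$. For the others, orthogonality gives
\[
  \sum_{u\bmod c}\Big|\sum_{n\le N}z_ne(un/c)\Big|^2\le(c+N)\|z\|_2^2 .
\]
Opening the Kloosterman sum and using Cauchy's inequality, we deduce that
$|\sum x_my_nS(m,n;c)|\le2cq^{\eta/2}$. The power series of $J_1$ separates $m$
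from $n$, and $\sqrt{mn}\le q^{1-3\eta/2}\le c$. Applying the last bound term by
term, we see that the modulus $c$ contributes $\cO(q^{1-\eta}/c)$. Now sum over
the multiples $c\le q^{10}$ of $q$.
\end{proof}

\subsection{The Sato--Tate model}
The diagonal terms are most easily computed as expectations. Let the $\theta_p$
be independent, with density $\frac2\pi\sin^2\theta$ on $[0,\pi]$. Let $\lambda$
be the multiplicative function with
$\lambda(p^r)=\sin((r+1)\theta_p)/\sin\theta_p$. The $\lambda(n)$ satisfy the
Hecke relations of level one, and they are orthonormal for the norm
$\|X\|=(\E|X|^2)^{1/2}$.

We call $X=\sum_{n\le N}x_n\lambda(n)$ a \emph{polynomial of length} $N$, and put
$X(f)=\sum x_n\lambda_f(n)$. If $X$ and $Y$ have lengths $N$ and $N'$, then $XY$
has length $NN'$, and $(XY)(f)=X(f)Y(f)$ provided $NN'<q$. For $\Re s>1$ let
\[
  L(s)=\sum_n\frac{\lambda(n)}{n^s}
  =\prod_p\Big(1-\frac{\lambda(p)}{p^s}+\frac1{p^{2s}}\Big)^{-1},
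  \qquad \frac1{L(s)}=\sum_n\frac{\nu(n)}{n^s}.
\]
Here $\nu(mr^2)=\mu(m)\lambda(m)$ if $mr$ is square-free, and $\nu$ vanishes on
all other integers.

\begin{lemma}\label{lem:ratio}
The ratio $\rho(a,c)=L(\frac12+a)/L(\frac12+c)$ extends to a holomorphic
$L^2$-valued function on $\Re a,\Re c>0$, with $\rho(a,a)=1$. Its moments
$R_1(a,c)=\E\,\rho(a,c)$ and $R_2(a,b,c,d)=\E\,\rho(a,c)\rho(b,d)$ are
\begin{align*}
  R_1&=G_1\,\frac{\zeta(1+2c)}{\zeta(1+a+c)},\\
  R_2&=G_2\,\frac{\zeta(1+a+b)\zeta(1+c+d)\zeta(1+2c)\zeta(1+2d)}
  {\zeta(1+a+c)\zeta(1+a+d)\zeta(1+b+c)\zeta(1+b+d)}.
\end{align*}
The functions $G_1,G_2$ are holomorphic and bounded where all variables have real
part $>-1/8$, and they equal $1$ at the origin.
\end{lemma}

\begin{proof}
Let $\alpha,\beta,\gamma,\delta$ be the values of $p^{-1/2-s}$ at $s=a,b,c,d$. By
the Hecke relations, the factor of $\rho(a,c)$ at $p$ is
\[
  (1-\alpha\gamma+\gamma^2)
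  +(\alpha-\gamma)(1-\alpha\gamma)\sum_{r\ge1}\alpha^{r-1}\lambda(p^r).
\]
Hence the factors of $R_1$ and $R_2$ at $p$ are $1-\alpha\gamma+\gamma^2$ and
\[
  (1-\alpha\gamma+\gamma^2)(1-\beta\delta+\delta^2)
  +\frac{(\alpha-\gamma)(\beta-\delta)(1-\alpha\gamma)(1-\beta\delta)}
  {1-\alpha\beta}.
\]
When all real parts are $\ge\sigma>0$, these are $1+\cO(p^{-1-2\sigma})$. By
independence, the Euler product of $\rho$ therefore converges in $L^2$, locally
uniformly. When all real parts exceed $-1/8$, the factor of $R_2$ is
\[
  1+\alpha\beta+\gamma\delta+\gamma^2+\delta^2-(\alpha+\beta)(\gamma+\delta)
  +\cO(p^{-3/2}).
\]
So the factors of $G_2$, and likewise those of $G_1$, are $1+\cO(p^{-3/2})$. They
equal $1$ when $\alpha=\beta=\gamma=\delta$.
\end{proof}

These formulas also continue $R_1$ and $R_2$ meromorphically. To bound them we
need only that, for $0<\sigma\le11$ and $\Re s\ge\sigma$,
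\begin{equation}\label{eq:zeta}
  \sigma\zeta(1+s)\ll1,\qquad \frac1{\sigma\zeta(1+s)}\ll\frac{|s|^2}{\sigma^2}.
\end{equation}
This follows from $|\zeta(1+s)|^{\pm1}\le\zeta(1+\sigma)\ll1/\sigma$, together
with $1/\zeta(1+s)\ll|s|$ near $s=0$.


\section{The twisted moments near the central point}\label{sec:twist}

Let $\tau_{a,b}(n)=\sum_{n_1n_2=n}n_1^{-a}n_2^{-b}$. For a polynomial
$X=\sum x_n\lambda(n)$ define
\[
  \Phi_1(a;X)=\sum_n\frac{x_n}{n^{1/2+a}},\qquad
  \Phi_2(a,b;X)=\zeta(1+a+b)\sum_n\frac{x_n\tau_{a,b}(n)}{\sqrt n}.
\]
When $\Re a,\Re b>1/2$, the Hecke relations and orthonormality give
\begin{equation}\label{eq:PhiE}
  \Phi_1(a;X)=\E\big[L(\tfrac12+a)X\big],\qquad
  \Phi_2(a,b;X)=\E\big[L(\tfrac12+a)L(\tfrac12+b)X\big].
\end{equation}

\begin{theorem}\label{thm:twist}
Fix $0<\eta<1/4$. Let $X$ have length $q^{1-4\eta}$, with
$x_n\ll_\ve q^\ve n^{-1/2}$ for every $\ve>0$. Then, uniformly for $|a|=1/T$ and
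$|b|=2/T$,
\begin{align*}
  \sum_f\omega_f\,\xi_f(a)X(f)&=g(a)\Phi_1(a;X)+o(1),\\
  \sum_f\omega_f\,\xi_f(a)\xi_f(b)X(f)
  &=g(a)g(b)\Phi_2(a,b;X)+g(-a)g(-b)\Phi_2(-a,-b;X)+o(1).
\end{align*}
\end{theorem}

\begin{proof}
We begin with the second formula. The functional equation gives
$\xi_f(a)\xi_f(b)=I_f(a,b)+I_f(-a,-b)$, where
\begin{align*}
  I_f(a,b)&=\frac1{2\pi i}\int_{(1)}\xi_f(a+s)\xi_f(b+s)\frac{ds}s
  =\sum_n\frac{\lambda_f(n)\tau_{a,b}(n)}{\sqrt n}V(n),\\
  V(n)&=\frac1{2\pi i}\int_{(1)}g(a+s)g(b+s)\zeta_q(1+a+b+2s)n^{-s}\frac{ds}s,
\end{align*}
and $\zeta_q(s)=(1-q^{-s})\zeta(s)$. For every fixed $A>0$ we have
$V(n)\ll(q/n)^A$. So the terms $n>q^{1+\eta}$ are negligible, and the remaining
coefficients have $\ell^2$-norm $\cO(q^\ve)$. By lemma \ref{lem:sieve},
\[
  \sum_f\omega_fI_f(a,b)X(f)=\sum_n\frac{x_n\tau_{a,b}(n)}{\sqrt n}V(n)+o(1).
\]
For $n\le q^{1-4\eta}$, moving the line to $\Re s=-1/4$ gives
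\[
  V(n)=g(a)g(b)\zeta(1+a+b)
  -\frac{1-q^{-1}}{a+b}\,g\Big(\frac{a-b}2\Big)g\Big(\frac{b-a}2\Big)n^{(a+b)/2}
  +\cO(q^{-\eta}).
\]
The middle term, multiplied by $\tau_{a,b}(n)$, changes sign under
$(a,b)\mapsto(-a,-b)$. It therefore cancels, and the second formula follows.

For the first formula let $Y=q^{(1+\eta)/2}$. Moving the line far to the left and
using the functional equation there, we get
\[
  \xi_f(a)+\cO(q^{-10})=\frac1{2\pi i}\int_{(1)}\xi_f(a+s)Y^s\frac{ds}s
  =\sum_n\frac{\lambda_f(n)}{n^{1/2+a}}V_1(n),
\]
where $V_1(n)=\frac1{2\pi i}\int_{(1)}g(a+s)(Y/n)^s\,ds/s$. The same shifts as
before show that $V_1(n)\ll(q^{1+\eta/2}/n)^A$, and that
$V_1(n)=g(a)+\cO(q^{-\eta})$ for $n\le q^{1-4\eta}$. Lemma \ref{lem:sieve} again
finishes the proof.
\end{proof}


\section{Mollification of a fixed derivative}\label{sec:fixed}

Let $P:\mathbb R\to\mathbb R$ be smooth, with compact support in $(0,\infty)$. We
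use the mollifier
\[
  M=\sum_m\frac{\nu(m)}{\sqrt m}\,P'\Big(1-\frac{\log m}T\Big).
\]

\begin{theorem}\label{thm:fixed}
Fix $P$ and $k\ge1$, and put $m_k=kP(1)+P'(1)$. Then
\[
  \sum_{f\in\cF_k}\omega_f\big(D_k(f)M(f)-m_k\big)^2\longrightarrow
  \frac12\sV_k(P),
\]
where
\[
  \sV_k(P)=\int_0^1\!\!\int_0^1\big(k(k-1)x^{k-2}P(y)-x^kP''(y)\big)^2\,dx\,dy.
\]
\end{theorem}

\begin{proof}
Choose $0<\eta<1/4$ so that $P(y)=0$ for $y\le4\eta$. Then $M$ and $M^2$ have
length $q^{1-4\eta}$, and by the Hecke relations their coefficients are
$\ll\tau(n)n^{-1/2}(\log q)^3$. So theorem \ref{thm:twist} applies to both.

Let $\widehat P(w)=\int P(y)e^{-wy}dy$, which is entire and decays rapidly in
vertical strips, and let $d\kappa(w)=\widehat P(w)e^w\,dw/2\pi i$. By Fourier
inversion, on any vertical line,
\begin{equation}\label{eq:inv}
  \int w^re^{w(y-1)}\,d\kappa(w)=P^{(r)}(y).
\end{equation}
In particular $M=\int_{(T)}L(\frac12+\frac wT)^{-1}\,w\,d\kappa(w)$. We insert
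this in \eqref{eq:PhiE} and move the lines of integration, obtaining
\begin{align*}
  \Phi_1(a;M)&=\int_{(3)}R_1\Big(a,\frac wT\Big)\,w\,d\kappa(w),\\
  \Phi_2(a,b;M^2)&=\int_{(3)}\int_{(3)}R_2\Big(a,b,\frac wT,\frac zT\Big)\,
  wz\,d\kappa(w)\,d\kappa(z).
\end{align*}
By analytic continuation these identities hold for $\Re a,\Re b>-3/T$ with
$a+b\ne0$.

Now let $a=u/T$ and $b=v/T$, with $|u|=1$ and $|v|=2$. Then
$\zeta(1+a+b)\ll T$, and \eqref{eq:zeta} with $\sigma=1/T$ shows that
$R_1\ll|w|^2$ and $R_2\ll|wz|^4$, uniformly in $q$. We may therefore pass to the
limit under the integrals, uniformly in $u$ and $v$. Since $s\zeta(1+s)\to1$ as
$s\to0$, lemma \ref{lem:ratio} gives $2wR_1\to u+w$ and
\begin{align*}
  4wzR_2&\longrightarrow\frac{(u+w)(u+z)(v+w)(v+z)}{(u+v)(w+z)}\\
  &=(u+w)(v+z)+\frac{(u^2-w^2)(v^2-z^2)}{(u+v)(w+z)}.
\end{align*}
Write $1/(w+z)=\int_{-\infty}^1e^{(w+z)(y-1)}dy$ and apply \eqref{eq:inv}. With
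\[
  \psi(u)=e^u\big(uP(1)+P'(1)\big),\qquad
  K(u,v)=\int_0^1(u^2P-P'')(v^2P-P'')\,dy,
\]
and since $g(u/T)\to e^u$, we find that $2g(a)\Phi_1\to\psi(u)$ and
\[
  4g(a)g(b)\Phi_2\longrightarrow\psi(u)\psi(v)+\frac{e^{u+v}}{u+v}K(u,v).
\]
Theorem \ref{thm:twist} now yields
\begin{align*}
  2\sum_f\omega_f\,\xi_f\Big(\frac uT\Big)M(f)&\longrightarrow\psi(u),\\
  4\sum_f\omega_f\,\xi_f\Big(\frac uT\Big)\xi_f\Big(\frac vT\Big)M(f)^2
  &\longrightarrow\psi(u)\psi(v)+\psi(-u)\psi(-v)
  +K(u,v)\int_{-1}^1e^{(u+v)x}dx.
\end{align*}
Both sides are entire, so Cauchy's formula lets us differentiate $k$ times in each
variable at $0$. As $\psi^{(k)}(0)=m_k$, this gives
\[
  \sum_f\omega_fD_k(f)M(f)\to\frac{m_k}2,\qquad
  \sum_f\omega_fD_k(f)^2M(f)^2\to\frac{m_k^2+\sV_k(P)}2 .
\]
Only $f\in\cF_k$ contribute to these sums. Expanding the square and using
\eqref{eq:half} proves the theorem.
\end{proof}


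\section{Mollification of the high derivatives}\label{sec:high}

For large $k$ an upper bound for the variance is enough, but it must be uniform.
The idea is that $D_k(f)$ is a weighted average of $L(\frac12+a,f)$ concentrated
near $a=k/T$. We take for the mollifier an average of $1/L(\frac12+c,f)$
concentrated near the same point, and use $\rho(a,a)=1$.

\begin{theorem}\label{thm:high}
Let $20\le j\le11T$ and $\sigma=j/T$. There is a polynomial $M_j$ with real
coefficients such that, for both $k=j-1$ and $k=j+1$,
\[
  \sum_{f\in\cF_k}\omega_f\big(D_k(f)M_j(f)-2\Gamma(1+\sigma)\big)^2\ll j^{-2}.
\]
The implied constant is absolute.
\end{theorem}

\begin{proof}
For an integer $n\ge10$ and a real $U$ with $|U\sigma-n|\le1$, consider the kernel
\[
  d\kappa_{n,U}(s)=\frac{n!}{U^n}\,\frac{e^{Us}}{s^{n+1}}\,\frac{ds}{2\pi i}
\]
on a vertical line to the right of $0$. Perron's formula gives
$\int m^{-s}d\kappa_{n,U}=\max(0,1-\frac{\log m}U)^n$ and
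$\int s\,d\kappa_{n,U}=n/U$. On the line $s=\sigma(1+it)$, Stirling's formula
gives $|d\kappa_{n,U}|\ll\sqrt n\,(1+t^2)^{-(n+1)/2}dt$. Hence on this line
\begin{equation}\label{eq:kernel}
\begin{aligned}
  \int d\kappa_{n,U}&=1, & \int(1+t^2)^2\,|d\kappa_{n,U}|&\ll1,\\
  \int t\,d\kappa_{n,U}&\ll\frac1n, &\qquad
  \int t^2(1+t^2)^2\,|d\kappa_{n,U}|&\ll\frac1n .
\end{aligned}
\end{equation}
Take $\kappa_1=\kappa_{k,T}$ and $\kappa_2=\kappa_{\lfloor j/2\rfloor,T/2}$, and
define
\[
  Z=\int_{(1)}\Gamma(1+a)L(\tfrac12+a)\,d\kappa_1(a)
   =\sum_n\frac{\lambda(n)}{\sqrt n}W(n),\qquad
  M_j=\int_{(1)}\frac{d\kappa_2(c)}{L(\frac12+c)},
\]
where $W(n)=\int_{(1)}\Gamma(1+a)n^{-a}d\kappa_1(a)$ is real. The polynomial $M_j$
has real coefficients and length $q^{1/4}$, and both $M_j$ and $M_j(f)$ are
$\cO(q^{1/4})$. For $f\in\cF_k$, Cauchy's formula and the functional equation give
\[
  D_k(f)=\frac{2\,k!}{T^k}\cdot\frac1{2\pi i}\int_{(1)}\xi_f(a)\frac{da}{a^{k+1}}
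  =2\sum_n\frac{\lambda_f(n)}{\sqrt n}W(n).
\]

We first estimate the variance in the model. Put
\[
  F(t_1,t_2)=\Gamma(1+a)\rho(a,c),\qquad a=\sigma(1+it_1),\quad c=\sigma(1+it_2).
\]
Moving both lines to real part $\sigma$, we have
$ZM_j=\iint F\,d\kappa_1d\kappa_2$ in $L^2$. Since
$\|\rho(a,c)\|^2=R_2(a,\bar a,c,\bar c)$, lemma \ref{lem:ratio} and
\eqref{eq:zeta} show that $\|F\|\ll(1+|t_1|+|t_2|)^4$ for
$|\Im t_1|,|\Im t_2|\le1/2$. By Cauchy's estimates, the first and second
derivatives of $F$ obey the same bound for real $t_1,t_2$. So by Taylor's formula
there are $F_1,F_2$ of bounded norm such that
\[
  \big\|F(t_1,t_2)-\Gamma(1+\sigma)-t_1F_1-t_2F_2\big\|
  \ll(t_1^2+t_2^2)(1+t_1^2)^2(1+t_2^2)^2 .
\]
Integrating with the help of \eqref{eq:kernel}, we obtain
$\|ZM_j-\Gamma(1+\sigma)\|\ll1/j$.

It remains to return to the family. Moving the line in $W(n)$ to $\Re a=20$ gives
$W(n)\ll k!\,(20T)^{-k}(Q/n)^{20}\le(Q/n)^{20}$. Thus the terms $n>q^{2/3}$
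contribute $\cO(q^{-2})$ to $Z$ and to $D_k(f)$. Let $Z_0$ be the sum of the other
terms of $Z$, and put $X=Z_0M_j-\Gamma(1+\sigma)$. Then $\|X\|\ll1/j$, and
\[
  D_k(f)M_j(f)-2\Gamma(1+\sigma)=2X(f)+\cO(q^{-1})\qquad(f\in\cF_k).
\]
As $X$ has length $q^{11/12}$, lemma \ref{lem:sieve} with $\eta=1/48$ gives
$\sum_f\omega_fX(f)^2\ll\|X\|^2\ll j^{-2}$.
\end{proof}

Beyond this range no averaging is needed.

\begin{lemma}\label{lem:top}
If $k\ge10T$ and $f\in\cF_k$, then $D_k(f)>0$.
\end{lemma}

\begin{proof}
Let $\phi(y)=f(iy/2\pi)=\sum_n\sqrt n\,\lambda_f(n)e^{-ny}$. Hecke's integral
$\xi_f(s)=\int_{1/Q}^\infty\phi(y)\big((Qy)^s+\ve_f(Qy)^{-s}\big)dy$ gives
\[
  \xi_f^{(k)}(0)=2\int_{1/Q}^\infty\phi(y)\log^k(Qy)\,dy .
\]
From $\sqrt n\,\tau(n)\le2n$ we get $|\phi(y)|\le2y^{-2}$ for all $y>0$, and
$\phi(y)\ge e^{-y}/2$ for $y\ge3$. The function $y^{-2}\log^k(Qy)$ increases on
$[1/Q,3]$, so the integral over this interval is at most $\log^k(3Q)$ in absolute
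value. The integral over $[3,\infty)$ is at least $\frac12e^{-9}\log^k(9Q)$. The
latter is the larger, because $(\log9Q/\log3Q)^{10T}\to3^{10}>2e^9$.
\end{proof}


\section{Removing the harmonic weights}\label{sec:weights}

We quote the two mean values
\begin{equation}\label{eq:sym}
  \sum_f\omega_fL(1,\sym^2f)\longrightarrow\zeta(2),\qquad
  \sum_f\frac{\omega_f}{L(1,\sym^2f)}\longrightarrow\frac1{\zeta(3)}.
\end{equation}
The integral moments of $L(1,\sym^2f)$ were computed by Royer \cite{Roy}. In the
form given by Cogdell--Michel \cite[Theorem 1.3]{CM}, which is unconditional for
the symmetric square, each fixed harmonic moment over $H_2(q)$ tends to the
corresponding moment in the Sato--Tate model. There the Euler factor at $p$ and
its inverse are
\[
  (1-p^{-2})^{-1}\sum_{r\ge0}\frac{\lambda(p^{2r})}{p^r}
  \qquad\text{and}\qquad
  1-\frac{\lambda(p^2)}p+\frac{\lambda(p^2)}{p^2}-\frac1{p^3}.
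\]
Their means are $(1-p^{-2})^{-1}$ and $1-p^{-3}$, which gives the constants in
\eqref{eq:sym}.

\begin{lemma}\label{lem:weights}
If $\cG\subset H_2(q)$ and $x=|\cG|/|H_2(q)|$, then
\[
  \omega(\cG)\le x+\sqrt{0.37\,x(1-x)}+o(1).
\]
\end{lemma}

\begin{proof}
Let $N=|H_2(q)|$. By the Rankin--Selberg formula for $\langle f,f\rangle$, the
product $\omega_fL(1,\sym^2f)$ does not depend on $f$. So $N\sum_f\omega_f^2$ is
the product of the two sums in \eqref{eq:sym}. As $\sum_f\omega_f\to1$, we get
\[
  N\sum_f\Big(\omega_f-\frac1N\Big)^2\longrightarrow
  \frac{\zeta(2)}{\zeta(3)}-1<\frac{1.645}{1.202}-1<0.37 .
\]
Now apply Cauchy's inequality to
$\sum_f(1_\cG(f)-x)(\omega_f-1/N)=\omega(\cG)-x+o(1)$, noting that
$\sum_f(1_\cG(f)-x)^2=Nx(1-x)$.
\end{proof}


\section{Proof of theorem \ref{thm:main}}

For $j\ge2$ let
\[
  \cB_j=\{f\in\cF_{j+1}:\ D_{j-1}(f)D_{j+1}(f)\le0\}.
\]
If $f\in\cB_j$ and $M(f)$ is real, then one of the two numbers $D_{j\pm1}(f)M(f)$
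is $\le0$. Hence, for any positive $m_{j-1}$ and $m_{j+1}$,
\begin{equation}\label{eq:cheb}
  \omega(\cB_j)\le\sum_{k=j\pm1}\frac1{m_k^2}
  \sum_{f\in\cF_k}\omega_f\big(D_k(f)M(f)-m_k\big)^2 .
\end{equation}
Theorem \ref{thm:high} now gives
\begin{equation}\label{eq:unif}
  \omega(\cB_j)\ll j^{-2}\qquad\text{uniformly in $j$ and $q$.}
\end{equation}
Indeed, this is trivial for $j<20$, and $\cB_j$ is empty for $j>11T$ by lemma
\ref{lem:top}.

Next fix $j$ and let $k=j\pm1$. Let $\chi$ be smooth, with $\chi(y)=0$ for $y\le1$
and $\chi(y)=1$ for $y\ge2$. Apply theorem \ref{thm:fixed} with a function $P$
that equals $y^j\chi(y/h)$ on $[0,1]$, where $h>0$ is small. Then $m_k=k+j$. Since
$j\ge2$, the functions $P$ and $P''$ stay bounded on $[0,1]$ as $h\to0$, so
$\sV_k(P)\to\sV_k(y^j)$. The last integral is symmetric in $k$ and $j$. Writing
$\{k,j\}=\{n,n+1\}$, we find
\begin{align*}
  \sV_k(y^j)&=n^2\Big(\frac{(n-1)^2}{4n^2-9}-\frac{(n+1)(n-3)}{4n^2-1}\Big)\\
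  &=\frac32-\frac{32n^2(n-2)+27}{2(4n^2-1)(4n^2-9)}<\frac32
\end{align*}
for every $n\ge1$ (the value at $n=1$ is $4/3$). So \eqref{eq:cheb} gives
\begin{equation}\label{eq:lim}
  \limsup_{q\to\infty}\omega(\cB_j)\le
  \frac34\Big(\frac1{(2j-1)^2}+\frac1{(2j+1)^2}\Big).
\end{equation}

By \eqref{eq:unif} we may sum \eqref{eq:lim} over $j$. As $j$ runs through
$2,4,6,\dots$, the numbers $2j\pm1$ run once through $3,5,7,\dots$. Therefore
\[
  \limsup_{q\to\infty}\sum_{j\text{ even}}\omega(\cB_j)
  \le\frac34\Big(\frac{\pi^2}8-1\Big)<0.18 .
\]
Let $\cG$ be the set of $f\in\cF_1$ that lie in no $\cB_j$ with $j$ even. By
\eqref{eq:half}, $\omega(\cG)>0.32$ for large $q$. If $\cG$ contained at most
$12\%$ of $H_2(q)$, lemma \ref{lem:weights} would give
\[
  \omega(\cG)\le0.12+\sqrt{0.0391}+o(1)<0.32 .
\]
Hence $\cG$ contains more than $12\%$ of $H_2(q)$.

Finally let $f\in\cG$. The numbers $D_1(f),D_3(f),D_5(f),\dots$ are non-zero and
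have the same sign, and by lemma \ref{lem:top} this sign is positive. The
derivatives of even order vanish, so conditions (1) and (3) hold. The Taylor series
of the entire function $\Lambda(s,f)$ at $1/2$ has non-negative coefficients,
infinitely many of them positive, and this gives (2). Thus $L(s,f)$ is
super-positive. \qed


\section{Proof of theorem \ref{thm:half}}

We first recall why $D_0(f)\ge0$ and $D_1(f)\ge0$ for all $f\in H_2(q)$. By Guo
\cite{Guo}, the central L-value of every weight $2$ newform with trivial character
is non-negative. This settles $D_0$. For $D_1$ we may assume $\ve_f=-1$. By a
theorem of Waldspurger (see \cite{BFH}) there is an imaginary quadratic field, in
which $2$ and $q$ split, whose character $\chi_d$ satisfies
$L(1/2,f\otimes\chi_d)\ne0$. This value is positive by Guo's theorem. The
Gross--Zagier formula \cite{GZ} expresses $L'(1/2,f)L(1/2,f\otimes\chi_d)$ as a
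positive multiple of a canonical height, so $L'(1/2,f)\ge0$.

Now let $\cG$ be the set of $f\in H_2(q)$ that lie in no $\cB_j$ with $j\ge3$. For
$f\in\cG$, lemma \ref{lem:top} shows as before that $D_k(f)>0$ for every $k\ge2$
with $(-1)^k=\ve_f$. Hence $L(s,f)$ is super-positive. By \eqref{eq:unif} and
\eqref{eq:lim},
\[
  \limsup_{q\to\infty}\sum_{j\ge3}\omega(\cB_j)
  \le\frac32\Big(\frac{\pi^2}8-1-\frac19\Big)<0.19,
\]
so $\omega(\cG)>0.81$ for large $q$. Since $\frac12+\frac12\sqrt{0.37}<0.81$, lemma
\ref{lem:weights} shows that $\cG$ contains more than half of $H_2(q)$. The
assertion about real zeros follows from condition (2) with $k=0$ and the functional
equation. \qed


\end{document}
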